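\documentclass[prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Sharp Bounds on Boundary-Induced Transport and Negative Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of velocities that hard walls can impose on an
overdamped particle with anisotropic white noise. In every planar periodic
channel with frictionless walls and no current at zero force, the velocity
under an axial force, divided by the free velocity, lies between
$\mu_\pm=\frac12\pm(D_1+D_2)/(4\sqrt{D_1D_2})$, where $D_{1,2}$ are the
principal diffusivities. This holds at every force strength, and we construct
channels that approach both limits. Since $\mu_-<0$ whenever $D_1\neq D_2$,
any anisotropy suffices for absolute negative mobility in the strict sense of
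a negative linear response about a state of zero current. We also obtain sharp
bounds for every other force direction, an exact formula for the mobility,
and the exact ratchet velocity of an arbitrary periodic channel. A dimer held
at two temperatures obeys the same bounds.
\end{abstract}

\maketitle

A system shows absolute negative mobility (ANM) in the strict sense if it has
no current at zero force and moves against a weak force of either sign. Known
routes include time-dependent or colored
driving~\cite{Eichhorn2002,Machura2007}, self-propulsion~\cite{Ghosh2014},
collisions in chiral fluids~\cite{Faedi2026}, and skewed shot
noise~\cite{Bialas2026}. Anisotropic Gaussian noise next to a static wall is a
simpler source of unusual transport. Bo and Eichhorn~\cite{Bo2017} found that
it drives a particle along a plane, and Mallmin, Blythe, and
Evans~\cite{Mallmin2021} obtained the corresponding current for many
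hard-core particles. Ryabov \emph{et al.}~\cite{Ryabov2016} computed the
ratchet velocity of a two-temperature particle perturbatively, in a narrow
soft channel. Recently, Goldfarb and Burov~\cite{Goldfarb2026} identified the
local boundary drift $v_B=\mathbf t^{\!\top}\mathbf D\mathbf n$, where
$\mathbf D$ is the diffusion tensor and $\mathbf t$, $\mathbf n$ are the
tangent and normal of the wall. They evaluated its global effect for one flat
wall, which describes a compressed dimer, and found motion against the total
force. That velocity still increases with each applied force, as for a motor
under load. Can walls reverse the response itself, and by how much?

We answer this for channels of arbitrary shape. Let $F$ be the free drift
velocity along the channel, $V(F)$ the long-time velocity, and $D_{1,2}$ the
eigenvalues of $\mathbf D$. If the walls are frictionless and $V(0)=0$, then
for every $F\neq0$
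\begin{equation}
\mu_-\le\frac{V(F)}{F}\le\mu_+,\qquad
\mu_\pm=\pm\frac{(\sqrt{D_1}\pm\sqrt{D_2})^2}{4\sqrt{D_1D_2}} .
\label{eq:main}
\end{equation}
For $D_1\ne D_2$ we construct channels that come arbitrarily close to either
constant, so strict ANM exists at every anisotropy. Equation~\eqref{eq:main}
is the axial case of a sharp bound for all force directions,
Eq.~\eqref{eq:general}, whose limit of zero reflection angle contains the
dimer velocity of Ref.~\cite{Goldfarb2026}.

\emph{Model.} A channel $\Omega\subset\mathbb R^2$ is the region between two
disjoint smooth simple curves that are invariant under a common translation.
The direction of this translation is the axis. The walls may meander and
overhang. The particle obeys the Skorokhod equation
\begin{equation}
\dd\mathbf X_t=\mathbf b\,\dd t+\sqrt{2\mathbf D}\,\dd\mathbf W_t
+\mathbf r(\mathbf X_t)\,\dd L_t ,
\label{eq:sde}
\end{equation}
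where $\mathbf b$ and $\mathbf D>0$ are constant and $L_t$ is the boundary
local time. The reflection field $\mathbf r$ is smooth and periodic, with
$\mathbf r^{\!\top}\mathbf n>0$ for the inward normal $\mathbf n$. We use the
standard facts that this process exists and that, reduced to one cell, it is
ergodic with a smooth and strictly positive stationary density
$P$~\cite{Lions1984,Dupuis1993,Freidlin1985}.

Two choices of $\mathbf r$ are of particular interest. The \emph{conormal}
rule $\mathbf r\parallel\mathbf D\mathbf n$ of
Refs.~\cite{Bo2017,Mallmin2021,Goldfarb2026} makes the normal bulk current
vanish at each point of the wall. A \emph{frictionless} wall exerts a normal
force, as a steep potential does, so that $\mathbf r\parallel\mathbf n$ in
coordinates where the mobility is isotropic. It conserves probability by
carrying a current along the wall. We treat a general $\mathbf r$, which
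covers both.

Apply $\mathbf D^{-1/2}$ and rotate the axis onto the $x$ direction, with
period $\ell$. Ratios of parallel vectors, such as $V/F$, are unchanged. We
write vectors as complex numbers, with $z=x+iy$, $a\cdot a'=\re(a^*a')$, and
$\nabla=\partial_x+i\partial_y$. After rescaling $L_t$,
\begin{equation}
\dd z=b\,\dd t+\sqrt2\,\dd W+(1+i\tan\theta)\,n\,\dd L_t ,
\label{eq:white}
\end{equation}
where $n$ is the new unit normal and $\theta$ is the reflection angle.
Reflecting the laboratory frame if necessary, we take $b=|b|e^{i\phi}$ with
$0\le\phi\le\pi$. We write $V=\lim_{t\to\infty}\mathbb E[x_t]/t$ and let
$\theta_m<\pi/2$ be any upper bound on $|\theta|$.

The normal transforms as $\mathbf D^{1/2}\mathbf n$ and the reflection field
as $\mathbf D^{-1/2}\mathbf r$. The conormal rule therefore has $\theta=0$.
For a frictionless wall, with $(\mathbf t,\mathbf n)$ right-handed, the cross
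and dot products of these two vectors give
\begin{equation}
\tan\theta=\frac{v_B}{\sqrt{D_1D_2}},\qquad
\sec\theta_m=\frac{D_1+D_2}{2\sqrt{D_1D_2}} .
\label{eq:angle}
\end{equation}
The second relation follows because $v_B$ ranges between $\pm|D_1-D_2|/2$ as
the wall is turned. In these terms $\mu_\pm=(1\pm\sec\theta_m)/2$, which we
take as the definition of $\mu_\pm$ for a general $\mathbf r$.

\emph{From local drift to global velocity.} Let $q$ be a smooth real function
with $q(z+\ell)=q(z)+\lambda\ell$. Since $q-\lambda x$ is bounded,
$\mathbb E[q(z_t)]$ grows at the rate $\lambda V$. In the steady state a wall
element $\dd s$ collects local time at the rate $P\,\dd s$, as in Eqs.~(7)
and (8) of Ref.~\cite{Goldfarb2026}. It\^o's formula gives
\begin{align}
\lambda V={}&\int_\Omega P\,(\Delta q+b\cdot\nabla q)\,\dd A\nonumber\\
&+\int_{\partial\Omega}P\,[(1+i\tan\theta)n]\cdot\nabla q\,\dd s ,
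\label{eq:ito}
\end{align}
where all integrals cover one cell.

To remove the unknown boundary density we extend $\theta$ harmonically. This
device is known from obliquely reflected Brownian motion without drift in
bounded simply connected domains~\cite{Harrison1985,Burdzy2017}. The cell is
topologically an annulus, so there is a conformal map $z=\Phi(\zeta)$,
$\zeta=\xi+i\eta$, from a strip $|\eta|<\delta$ onto $\Omega$, with
$\Phi(\zeta+2\pi)=\Phi(\zeta)+\ell$. It is smooth, with $\Phi'\ne0$, up to the
walls~\cite{Pommerenke1992}. From now on $\theta$ denotes the periodic
harmonic function with the given wall values. By the maximum principle,
$|\theta|\le\theta_m$ throughout the channel. Let $U=\rho+i\theta$ be
analytic. The relation $\partial_\xi\rho=\partial_\eta\theta$ gives
$U(\zeta+2\pi)=U(\zeta)+\mathcal A$, where
\begin{equation}
\mathcal A=\frac1{2\delta}\int_0^{2\pi}
[\theta(\xi+i\delta)-\theta(\xi-i\delta)]\,\dd\xi .
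\label{eq:affinity}
\end{equation}

The field $i\nabla q$ has zero divergence, so for any smooth periodic $Q$,
\[
\int_{\partial\Omega}Q\,(in)\cdot\nabla q\,\dd s
=-\int_\Omega(i\nabla Q)\cdot\nabla q\,\dd A .
\]
We use this with $Q=P\tan\theta$ and integrate $P\Delta q$ by parts.
Equation~\eqref{eq:ito} becomes
\begin{equation}
\lambda V=\int_\Omega J\cdot\nabla q\,\dd A,\quad
J=bP-\nabla[(1+i\tan\theta)P].
\label{eq:weak}
\end{equation}
Define $h=P/(e^\rho\cos\theta)$ and $g=\nabla\ln h$. Then
$(1+i\tan\theta)P=e^Uh$, and $\nabla e^U=0$ by analyticity. Hence
\begin{equation}
J=P\,[\,b-(1+i\tan\theta)\,g\,].
\label{eq:J}
\end{equation}
Trading oblique reflection for an antisymmetric, or odd, diffusivity is a
familiar step~\cite{Takeda2010,Hargus2021}. What matters here is that the
harmonic choice leaves no additional drift and keeps the odd part below
$\tan\theta_m$ in magnitude.

Let $\langle\cdot\rangle$ denote the average with $P$. The choices $q=x$ and
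$q=y$ in Eq.~\eqref{eq:weak} give
\begin{equation}
V=\langle\, b-(1+i\tan\theta)\,g\,\rangle .
\label{eq:V}
\end{equation}
The choice $q=\ln h$, in the spirit of the excess entropy production of Hatano
and Sasa~\cite{Hatano2001}, has $\lambda=-\mathcal A/\ell$. Since
$(ig)\cdot g=0$, it gives
\begin{equation}
\langle|g|^2\rangle=\langle b\cdot g\rangle+\mathcal AV/\ell .
\label{eq:entropy}
\end{equation}

These relations decide which channels are ratchets. Set $b=0$. If
$\mathcal A=0$, then $g=0$ and $V=0$. If $\mathcal A\ne0$, then $h$ is not
constant and $\mathcal AV>0$. Thus
\begin{equation}
\operatorname{sgn}V(0)=\operatorname{sgn}\mathcal A .
\label{eq:sign}
\end{equation}
The value of $V(0)$ is computed exactly in Sec.~B of the Supplemental Material
(SM).

\emph{Bounds at arbitrary force.} Assume $V(0)=0$, so that $\mathcal A=0$.
This is automatic for conormal walls. It also holds for frictionless walls
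symmetric under $z\to-z$, because then $V(-b)=-V(b)$. With $w=g-b/2$,
Eqs.~\eqref{eq:V} and \eqref{eq:entropy} read
\[
V=\big\langle(1-i\tan\theta)\tfrac b2-(1+i\tan\theta)w\big\rangle,\quad
\langle|w|^2\rangle=\tfrac14|b|^2 .
\]
Project the first equation on a unit vector $e^{i\psi}$ with
$0\le\phi-\psi\le\pi$, and apply the Cauchy--Schwarz inequality to the term
in $w$:
\begin{align}
V\cos\psi&\le\tfrac{|b|}2\big[\cos(\phi-\psi)+\tan\theta_m\sin(\phi-\psi)
+\sec\theta_m\big]\nonumber\\
&=|b|\sec\theta_m\cos^2\frac{\phi-\psi-\theta_m}{2}.
\end{align}
We distinguish three ranges: (i) $\phi<\theta_m/2$, (ii)
$\theta_m/2\le\phi\le(\pi+\theta_m)/2$, and (iii) $\phi>(\pi+\theta_m)/2$. In
them we take $\psi=\phi$, $\theta_m-\phi$, and $\phi-\pi$, respectively, all
of which have $\cos\psi>0$. This bounds $V$ from above, and the reflection
$x\to-x$ bounds it from below:
\begin{gather}
-M(\pi-\phi)\le V/|b|\le M(\phi),\label{eq:general}\\
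M(\phi)=\begin{cases}
\mu_+/\cos\phi & \text{(i)},\\
\cos(\phi-\theta_m)/\cos\theta_m & \text{(ii)},\\
\mu_-/\cos\phi & \text{(iii)}.
\end{cases}\nonumber
\end{gather}
The cases $\phi=0$ and $\phi=\pi$ are Eq.~\eqref{eq:main}.

\emph{Exact mobility and optimal channels.} Still with $\mathcal A=0$, let
$\beta=\arg\Phi'$, which on a wall is the angle of its tangent. The harmonic
function $u=\re\int^\zeta e^{-U}\dd\zeta'$ has the gradient
\begin{equation}
\nabla u=e^{-\rho}\,|\Phi'|^{-1}e^{i(\beta+\theta)}
\label{eq:gradu}
\end{equation}
in the $z$ plane. The reflection direction is $\pm ie^{i(\beta+\theta)}$, so
collisions do not change $u$. Equation~\eqref{eq:ito} reduces to
\begin{equation}
\lambda V=\langle b\cdot\nabla u\rangle,\qquad
\lambda=\frac{\overline{e^{-\rho}\cos\theta}}{\overline{|\Phi'|\cos\beta}}>0,
\label{eq:corrector}
\end{equation}
where an overline is the uniform average over $0\le\xi\le2\pi$,
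$|\eta|\le\delta$.

Fix the additive constant in $\rho$ so that $P_0=e^\rho\cos\theta$ is
normalized. Equation~\eqref{eq:entropy} implies
$4\int P_0|\nabla\sqrt h|^2\dd A=\langle|g|^2\rangle\le|b|^2$. The Poincar\'e
inequality and $\int P_0h\,\dd A=1$ then give $\int|P-P_0|\,\dd A=O(|b|)$.
Replacing $P$ by $P_0$ in Eq.~\eqref{eq:corrector} and using
$\dd A=|\Phi'|^2\dd\xi\,\dd\eta$, we find $V=m|b|+O(|b|^2)$ with
\begin{equation}
m=\frac{\overline{|\Phi'|\cos\beta}\;\;
\overline{|\Phi'|\cos\theta\,\cos(\beta+\theta-\phi)}}
{\overline{e^{-\rho}\cos\theta}\;\;
\overline{|\Phi'|^2e^{\rho}\cos\theta}} .
\label{eq:mobility}
\end{equation}
No assumption on the width, slope, or anisotropy enters. Conformal
representations of the reversible case $\theta=0$ were given in
Refs.~\cite{Kalinay2014,Mangeat2017}.

Equation~\eqref{eq:mobility} shows how to reverse the response to an axial
force. Consider a thin zigzag whose two arms have
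$\beta=\pm(\pi-\theta_m)/2$ and $\theta=\pm\theta_m$. Both arms advance in
$x$, because $\cos\beta>0$. Yet the coordinate $u$, which ignores collisions,
drifts backward in both, because $\cos(\beta+\theta)<0$. The resulting
mobility is $\cos\beta\cos(\beta+\theta)/\cos\theta=\mu_-$.

The difficulty is that a frictionless wall does not let us choose $\theta$ and
$\beta$ separately. Equation~\eqref{eq:angle} fixes $\theta=\Theta(\beta)$,
where $\Theta$ is smooth and has range $[-\theta_m,\theta_m]$. However,
$\Theta$ has period $\pi$, so the two faces of a slender tooth have nearly the
same reflection angle. A wall covered with fine slanted teeth thus has an
effective $\theta$ set by the slant, whatever its overall direction.

Section~A of the SM carries out this construction with smooth walls and proves
the following statement. \emph{Fix $\mathbf D$ with $D_1\ne D_2$, the axis,
the force direction, and any $\epsilon,b_{\max}>0$. There is a frictionless
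channel, symmetric under $z\to-z$, with $V/|b|>M(\phi)-\epsilon$ for all
$0<|b|\le b_{\max}$.} Reflection gives the same statement for the lower bound.
Equations~\eqref{eq:main} and \eqref{eq:general} are therefore sharp, and
$V(F)/F<\mu_-+\epsilon$ can be arranged for both signs of $F$ on any
prescribed bounded range.

Steep walls are necessary for ANM. Suppose both frictionless walls are graphs
of smooth functions over the axis in the laboratory frame. Then $\mathbf r$
always points to one side of the axis on the lower wall and to the other side
on the upper wall, which means $\cos(\beta+\theta)>0$ on both. Now
$\beta+\theta$ is the imaginary part of the periodic analytic function
$\ln\Phi'+U$, so it has the same mean on the two walls. A single branch
therefore satisfies $|\beta+\theta|<\pi/2$ on both walls, and hence
everywhere. Equations~\eqref{eq:gradu} and \eqref{eq:corrector} give
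$V(F)/F>0$ at every force.

\emph{Dimer with unequal temperatures.} Take two particles on a line, with
friction coefficients $\gamma_i$, temperatures $T_i$, and forces $f_i$, where
$i=A,B$. Set $D_i=k_BT_i/\gamma_i$ and $F_i=f_i/\gamma_i$. We allow any hard
constraint that confines $(x_A,x_B)$ to a channel with axis $(1,1)$. A hard
core and a tether give a straight channel, and periodic position-dependent
constraints give a curved one.

For the conormal rule $\theta_m=0$. Equation~\eqref{eq:general} then places
$V$ between $0$ and $|b|\cos\phi$. In the original variables, the
center-of-mass velocity lies between $0$ and
\begin{equation}
\frac{D_BF_A+D_AF_B}{D_A+D_B},
\end{equation}
which is the velocity in Eq.~(14) of Ref.~\cite{Goldfarb2026}. The flat wall
is thus optimal for that rule, and no channel makes such a dimer move against
a common drift $F_A=F_B=F$.

For constraints that act through normal forces, we use the coordinates
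$\sqrt{\gamma_i}\,x_i$. The mobility becomes the identity and
$\mathbf D=k_B\operatorname{diag}(T_A,T_B)$. In a straight channel the contact
forces cancel in $\gamma_Ax_A+\gamma_Bx_B$, so the velocity is
$(f_A+f_B)/(\gamma_A+\gamma_B)$ at any temperatures. In a curved channel with
$V(0)=0$, the response to a common drift has the sharp bounds
\begin{equation}
\left|\frac{V(F)}F-\frac12\right|\le\frac{T_A+T_B}{4\sqrt{T_AT_B}} .
\end{equation}
A channel with strict ANM therefore exists if and only if $T_A\ne T_B$. A
temperature ratio of $9$ gives $-1/3\le V/F\le4/3$. For ratios above
$17+12\sqrt2\approx34$, the dimer can move backward faster than it would move
forward without constraints.

\emph{Discussion.} In a planar channel, the local quantity $v_B$ controls
transport through the reflection angle of Eq.~\eqref{eq:angle}. The difference
between the conformal averages of this angle on the two walls sets the
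direction of the ratchet current. When that difference vanishes, the largest
available angle sets the limits of the response. Strict ANM then needs only
homogeneous Gaussian white noise and static walls. The work done against the
force is drawn from the two reservoirs, and the effect disappears
quadratically as their temperatures meet.

The bounds are a supremum and an infimum, approached by thin channels with
increasingly fine teeth. We do not claim that a single smooth channel attains
them. The derivation assumes constant mobility and a planar channel without
interior obstacles. Whether comparable bounds hold with obstacles, or for
three or more coordinates, remains open.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material for: Sharp Bounds on Boundary-Induced
Transport and Negative Mobility}
\end{center}

Section~A constructs smooth frictionless channels that approach the bounds.
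Section~B computes the velocity at zero force.

\section*{Section A. Channels that approach the bounds}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We work in the coordinates of Eq.~\eqref{eq:white}, with $\theta_m>0$. The
only properties of the wall law $\theta=\Theta(\beta)$ that we use are that
$\Theta$ is smooth, has period $\pi$, and has range $[-\theta_m,\theta_m]$.

\emph{The two arms.} In the three ranges of $\phi$, choose arm directions
$\beta_\pm$ and target reflection angles $\theta_\pm$ as follows:
\begin{equation}
\begin{array}{c|cccc}
 & \beta_\pm & \theta_\pm & R & C\\ \hline
\text{(i)} & \phi\pm\theta_m/2 & \mp\theta_m
 & \cos(\theta_m/2)/\cos\phi & \cos(\theta_m/2)\\
\text{(ii)} & 0 & \theta_m & 1 & \cos(\phi-\theta_m)\\
\text{(iii)} & \ \phi-\pi\pm(\pi-\theta_m)/2\ & \ \pm\theta_m\
 & \ \sin(\theta_m/2)/|\cos\phi|\ & \sin(\theta_m/2)
\end{array}
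\end{equation}
In (i) and (iii), $\beta_-<0<\beta_+$ and $\beta_+-\beta_-<\pi$. In all cases
there are therefore weights $p_\pm>0$, with $p_++p_-=1$, for which
$R=p_+e^{i\beta_+}+p_-e^{i\beta_-}$ is real and positive. Projecting on the
bisector of the arms gives the listed $R$. The quantity
$C=\cos(\beta_\pm+\theta_\pm-\phi)$ is the same for both arms. In each case
\begin{equation}
RC/\cos\theta_m=M(\phi).
\label{eq:RC}
\end{equation}

\emph{The teeth.} Fix a small $\varepsilon>0$. By periodicity there is an
angle $a_\pm$ with $\Theta(a_\pm)=\Theta(a_\pm+\pi)=\theta_\pm$ and
$a_\pm\le\beta_\pm<a_\pm+\pi$. Take an even $2\pi$-periodic step function with
values in $\{a_\pm,a_\pm+\pi\}$ and mean $\beta_\pm$. Smooth it with a narrow
even positive kernel and contract it slightly toward its mean. The result is a
smooth even function $H_\pm(\sigma)$ with mean $\beta_\pm$ and
$\max H_\pm-\min H_\pm<\pi$, such that the mean of $\Theta(H_\pm)$ is within
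$\varepsilon$ of $\theta_\pm$.

Next take smooth, even, $2\pi$-periodic cutoffs $0\le\chi_\pm(s)\le1$ with
disjoint supports centered at $s=0$ and $s=\pi$. Choose them so that
$\chi_\pm=1$ on a fraction at least $p_\pm-\varepsilon$ of the period. Define
\begin{equation}
H(s,\sigma)=\chi_+(s)H_+(\sigma)+\chi_-(s)H_-(\sigma).
\end{equation}
Here $s$ runs along the zigzag and $\sigma$ along a tooth. The oscillation of
$H$ in $\sigma$ is below $\pi$, uniformly in $s$. Its mean over $\sigma$,
denoted $H_0(s)$, lies in $[\beta_-,\beta_+]$.

\emph{The conformal map.} Let $N$ be a large integer and $\delta=N^{-1/2}$.
For a smooth real function $a(s,\sigma)=\sum a_{jk}e^{i(js+k\sigma)}$, define
\begin{equation}
(S_Na)(\zeta)=\sum_{j,k}a_{jk}\,
\frac{e^{i(j+kN)\zeta}}{\cosh[(j+kN)\delta]},\qquad|\eta|\le\delta .
\end{equation}
This function is analytic, $2\pi$-periodic, and smooth up to $\eta=\pm\delta$.
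Term by term,
\begin{equation}
\re S_Na(\xi\pm i\delta)=a(\xi,N\xi),\qquad|S_Na|\le2\sum|a_{jk}| .
\label{eq:SN}
\end{equation}
Put $\eta=\nu\delta$ with $|\nu|<1$ fixed. Each term with $k\neq0$ is bounded
by $2|a_{jk}|e^{-|j+kN|\delta(1-|\nu|)}$, which tends to zero because
$N\delta\to\infty$. Each term with $k=0$ tends to $a_{j0}e^{ij\xi}$ because
$\delta\to0$. By dominated convergence,
\begin{equation}
S_Na(\xi+i\nu\delta)\to\frac1{2\pi}\int_0^{2\pi}a(\xi,\sigma)\,\dd\sigma
\quad\text{uniformly in }\xi .
\label{eq:limit}
\end{equation}

Now set
\begin{equation}
\Phi_N(\zeta)=e^{ic_N}\int_0^\zeta\exp[iS_NH(\zeta')]\,\dd\zeta' ,
\end{equation}
where the real constant $c_N$ makes the period $\Phi_N(2\pi)$ positive, so
that the channel has the prescribed axis. By Eq.~\eqref{eq:limit}, the
integral over one period tends to
$\int_0^{2\pi}e^{iH_0}\dd s=2\pi R+O(\varepsilon)$. We may thus take
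$c_N\to c=O(\varepsilon)$. Since $H(-s,-\sigma)=H(s,\sigma)$, the function
$S_NH$ is even and $\Phi_N$ is odd.

\emph{The walls do not intersect.} We show that $\Phi_N$ is injective on the
closed strip for large $N$. By uniform continuity there are $s_0>0$ and
$\omega<\pi$ with the following property: for every $\xi_0$, all values of
$H(s,\sigma)$ with $|s-\xi_0|\le2s_0$ lie in an interval of length $\omega$.
The function $\arg\Phi_N'-c_N=\re S_NH$ is the Poisson integral of the wall
values $H(s,Ns)$. The Poisson kernel of the strip has weight
$O(e^{-\pi s_0/2\delta})$ beyond a horizontal distance $s_0$. For large $N$,
therefore, $\arg\Phi_N'$ stays in an interval shorter than $\pi$ on each
rectangle $|\xi-\xi_0|\le s_0$, $|\eta|\le\delta$. The integral of $\Phi_N'$
along a segment in such a rectangle cannot vanish (the Noshiro--Warschawski
argument). Distinct points with $|\xi'-\xi|\le s_0$ thus have distinct images.

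For more distant points, let $\hat\beta=c+(\beta_++\beta_-)/2$ and
$d=\cos[(\beta_+-\beta_-)/2]>0$. Equation~\eqref{eq:limit} gives
$\re(e^{-i\hat\beta}\Phi_N')\ge d/2$ on $\eta=0$ for large $N$. Also,
$\Phi_N'$ is uniformly bounded by Eq.~\eqref{eq:SN}. Joining the two points
through the line $\eta=0$ gives
\begin{equation}
\re\big\{e^{-i\hat\beta}[\Phi_N(\zeta')-\Phi_N(\zeta)]\big\}
\ge\tfrac12d\,(\xi'-\xi)-O(\delta)>0\qquad(\xi'-\xi\ge s_0).
\end{equation}
Hence $\Phi_N$ is injective. Since $\Phi_N'\ne0$, its image $\Omega_N$ is a
smooth periodic channel, and it is symmetric under $z\to-z$.

\emph{The mobility.} Both walls of $\Omega_N$ have the tangent angle
$H(\xi,N\xi)+c_N$. By Eq.~\eqref{eq:SN}, the function $U$ for frictionless
reflection is, up to an irrelevant real constant,
\begin{equation}
U_N=iS_N[\Theta(H+c_N)] .
\end{equation}
It is periodic, so $\mathcal A=0$. The functions $\Theta(H+c_N)$ converge to
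$\Theta(H+c)$ with all derivatives, so their Fourier coefficients converge in
the sum of absolute values. Equations~\eqref{eq:SN} and \eqref{eq:limit} then
show that $\ln\Phi_N'$ and $U_N$ are uniformly bounded, and that at
$\zeta=\xi+i\nu\delta$ with $|\nu|<1$,
\begin{equation}
|\Phi_N'|\to1,\quad\rho\to0,\quad\beta\to H_0(\xi)+c,\quad
\theta\to\frac1{2\pi}\int_0^{2\pi}\Theta[H(\xi,\sigma)+c]\,\dd\sigma .
\end{equation}
Wherever $\chi_\pm=1$, the last two limits equal $\beta_\pm+O(\varepsilon)$
and $\theta_\pm+O(\varepsilon)$. The remaining values of $\xi$ fill a fraction
at most $2\varepsilon$ of the period. Bounded convergence in the four averages
of Eq.~\eqref{eq:mobility}, together with Eq.~\eqref{eq:RC}, yields
\begin{equation}
\lim_{N\to\infty}m_N=\frac{R\,C\cos\theta_m}{\cos^2\theta_m}+O(\varepsilon)
=M(\phi)+O(\varepsilon).
\end{equation}
Choosing first $\varepsilon$ small and then $N$ large gives one smooth channel
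$\Omega$ with $m>M(\phi)-\epsilon/2$.

\emph{Finite forces.} Shrinking $\Omega$ by a factor $\Lambda$ preserves all
wall directions, and hence the frictionless reflection law. Brownian scaling
gives $V_{\Lambda\Omega}(b)=\Lambda^{-1}V_\Omega(\Lambda b)$, so that
\begin{equation}
V_{\Lambda\Omega}(b)/|b|=m+O(\Lambda|b|).
\end{equation}
For small enough $\Lambda$ this exceeds $M(\phi)-\epsilon$ for all
$0<|b|\le b_{\max}$, which proves the statement in the main text.

\section*{Section B. Exact velocity at zero force}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

Let $b=0$ and $\mathcal A\ne0$. Equation~\eqref{eq:weak} with periodic $q$
shows that $J$ has zero divergence and is tangent to the walls. Hence
$J=-i\nabla\Psi$ for a real periodic stream function $\Psi$ that is constant
on each wall. Since $\int J\,\dd A=V$, we may take $\Psi=\pm V/(2\ell)$ at
$\eta=\pm\delta$. We also have $J=-\nabla(e^Uh)$, so $e^Uh-i\Psi$ is analytic.
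The function $K=h-i\Psi e^{-U}$ is then analytic as well, and it satisfies
\begin{equation}
P=\re(e^UK),\qquad K(\zeta+2\pi)=e^{-\mathcal A}K(\zeta),\qquad
\im K=\mp\frac V{2\ell}\re e^{-U}\ \text{ at }\eta=\pm\delta .
\end{equation}
With $\kappa_j=ij-\mathcal A/(2\pi)$ for $j\in\mathbb Z$, expand
\begin{equation}
e^{-U}=\sum_jE_je^{\kappa_j\zeta},\qquad
K=\frac V\ell\sum_jK_je^{\kappa_j\zeta}.
\end{equation}
The coefficients $E_j$ are fixed by the geometry and the reflection law. Using
$\kappa_j^*=\kappa_{-j}$, the two boundary conditions become
\begin{equation}
K_je^{\pm i\delta\kappa_j}-K_{-j}^*e^{\mp i\delta\kappa_j}
=\mp\tfrac i2\big(E_je^{\pm i\delta\kappa_j}
+E_{-j}^*e^{\mp i\delta\kappa_j}\big).
\end{equation}
Eliminating $K_{-j}^*$ gives
\begin{equation}
K_j=-\frac{E_j\cos(2\delta\kappa_j)+E_{-j}^*}{2\sin(2\delta\kappa_j)} .
\end{equation}
No denominator vanishes. For $j\ne0$ its argument is not real, and for $j=0$
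Eq.~\eqref{eq:affinity} gives $0<2\delta|\kappa_0|\le2\theta_m<\pi$. Both
series converge on the closed strip because $U$ and $K$ are smooth there.
Normalizing $P$ gives
\begin{equation}
V(0)=\ell\left[\int_0^{2\pi}\!\!\int_{-\delta}^{\delta}|\Phi'|^2\,
\re\Big(e^U\sum_jK_je^{\kappa_j\zeta}\Big)\dd\eta\,\dd\xi\right]^{-1}.
\end{equation}
As a check, take a straight channel, $\Phi(\zeta)=\zeta$, with prescribed
angles $\theta=\pm\theta_0$ at $\eta=\pm\delta$. Then
$U=\theta_0\zeta/\delta$, $K_0=\frac12\cot\theta_0$, and
$V(0)=\tan\theta_0/\delta$. The same value follows directly from
Eq.~\eqref{eq:ito} with $q=x$ and a uniform density.

\end{document}
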